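\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\supp}{supp}
\title{A Short Proof of Private Multicolor Discrepancy\\
and Consensus Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We revisit the division of $m$ indivisible goods among $n$ agents with
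nonnegative additive utilities under entry-level pure differential
privacy. For a fixed privacy parameter, \citet{Dup26} showed that
consensus envy-freeness up to $O(\sqrt n+\log^3m)$ goods is achievable
with high probability, and proved the same bound for multicolor
discrepancy. We give short proofs of both theorems. The discrepancy
algorithm repeats one log-concave exponential mechanism on a cube.
Fairness then follows from a single call to that algorithm, through a
normalization of utilities that is stable under entry changes.

The new proofs also lower both bounds to $O(\sqrt n+\log^2m)$. With a
known log-concave sampler, they give polynomial-time algorithms.
\end{abstract}

\section{Introduction}
A partition of indivisible goods is \emph{consensus envy-free up to $c$
goods} (consensus EF$c$) if no agent prefers any bundle to any other
once $c$ suitable goods are deleted from the former. Such a partition is
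nearly envy-free no matter who receives which bundle. For $n$ agents
with additive utilities, the best worst-case guarantee is
$c=\Theta(\sqrt n)$ \citep{MS22,MM26}.

A published partition can leak the utilities from which it was computed.
\citet{MS25} therefore asked for allocations that are differentially
private \citep{DMNS06}. In their \emph{entry-level} model, the protected
datum is one agent's value for one good. For $m$ goods, they obtained
ordinary envy-freeness up to $O(n\log m/\varepsilon)$ goods.

\citet[Theorem~11]{Dup26} then showed that privacy costs only an additive
polylogarithmic term. With probability at least $1-\beta$, his
$\varepsilon$-private mechanism returns a consensus EF$c$ partition into
$k$ bundles, where
\[
 c=O\!\left(\sqrt n+\frac{\log^2m}{\varepsilon}\log\frac{nkm}{\beta}\right).
\]
He proved the same bound for private $k$-color discrepancy
\citep[Theorem~2]{Dup26}. His proof samples pairs of sign vectors under a
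specially designed kernel. It analyzes them by an entropy estimate and by
representing the kernel through random grids. The fairness theorem needs
a second sampler, which averages over hidden rank cutoffs in every
rounding step.

\paragraph{Consensus fairness and multicolor discrepancy.}
We reprove both theorems, including their running times, by a shorter
route (Theorems~\ref{thm:disc} and~\ref{thm:fair}). It uses no pair
sampling, entropy, random grids, or hidden ranks, and it derives fairness
from the \emph{statement} of the discrepancy theorem. Beyond elementary
probability, the two proofs rely only on Hoeffding's inequality and
Pr\'ekopa's theorem that marginals preserve log-concavity. We do not
revisit the results of \citet{Dup26} on public alphabets, lower bounds,
or row-level privacy.

\paragraph{A smaller bound in polynomial time.}
The argument saves a factor $\log m$ in the privacy term. Since the
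continuous distributions involved are log-concave, an existing sampler
also makes both algorithms run in polynomial time
(Corollary~\ref{cor:poly}). That sampler is used nowhere else.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
 & Discrepancy and deletion bound & Expected time\\
\midrule
\citet{Dup26}
 & $O(\sqrt n+\varepsilon^{-1}\log^2m\,\log(nkm/\beta))$
 & $m^{O(n)}\operatorname{poly}(n,k)$\\
Theorems~\ref{thm:disc} and~\ref{thm:fair}
 & $O(\sqrt n+\varepsilon^{-1}\log m\,\log(nm/\beta))$
 & $m^{O(n)}\operatorname{poly}(n,k)$\\
Corollary~\ref{cor:poly}
 & $O(\sqrt n+\varepsilon^{-1}\log m\,\log(nm/\beta))$
 & $\operatorname{poly}(n,m,\log(1/\varepsilon))$\\
\bottomrule
\end{tabular}
\caption{Guarantees under entry-level $\varepsilon$-differential privacy,
with $2\le k<m$ bundles and failure probability $\beta$.}
\end{table}

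\subsection{Technical overview}

\paragraph{Private multicolor discrepancy.}
To round $y\in[0,1]^q$, we repeatedly move to a random point of the
largest box that is centered at $y$ and lies in the cube. The move is a
truncated Gaussian, reweighted by an exponential penalty on each row
error beyond a width $w$. This is an exponential mechanism, so it is
private.

The density is even and log-concave, so its one-dimensional marginals
decrease away from zero. We use this fact twice. First, the other rows
can only pull a given row's error toward zero, so that error has the
exponential tail of its own penalty. Second, the fact yields
\v{S}id\'ak's inequality, which bounds the normalizing constant from
below. The penalties are then too weak to stop the potential
$\sum_g\sqrt{\min\{y_g,1-y_g\}}$ from shrinking by a constant factor.
After $O(\log m)$ moves we round to the nearest vertex. Recursive
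splitting gives $k$ colors.

\paragraph{From discrepancy to private consensus fairness.}
The nonprivate reduction divides an agent's utilities by her value for
the good of a prescribed rank. One entry change can rescale this entire
row. We use the capped row $\min\{1,\theta v\}$ instead, with $\theta$
chosen to give the row a prescribed \emph{sum} $N$. When one utility
changes, all other coordinates move in a common direction. The prescribed
sum then forces their total movement to be $O(1)$. The unbounded real
scale has been replaced by an integer $N\le m$, which we select privately
once, before any rounding.

\subsection{Related work}
The closest work is \citet{Dup26}. From it we keep the overall plan of
private rounding followed by recursive splitting, the exponential penalty
beyond a width, the scaling of each column by its distance to $\{0,1\}$,
and the privacy budgets in the recursion. The recursion is due to
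\citet{DS03}. Reserving each agent's most valuable goods to cover
deficits is the idea of \citet{MS22}.

Partial coloring gives the $O(\sqrt n)$ bound of \citet{Spe85}.
\citet{Glu89} and \citet{Gia97} obtained partial colorings from Gaussian
measure, using the inequality of \citet{Sid67} and \citet{Kha67}. Random
fractional moves underlie the algorithms of \citet{Ban10} and
\citet{LM12}.

Two of our devices come from other areas. The square-root potential is
used to prove that bounded martingales polarize \citep{BGNRS22}. Capped
rows with a prescribed sum are the inclusion probabilities of sampling
with probability proportional to size; \citet{CCDL16} study them under
changing weights.

\section{Preliminaries}
Throughout, $n\ge1$, $2\le k<m$, $0<\varepsilon\le1$, and $0<\beta<1/2$
are public. (If $k\ge m$, put each good in its own bundle.) Logarithms
are natural, and $C$ stands for an absolute constant, not always the same
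one. We write $[m]=\{1,\ldots,m\}$, $(s)_+=\max\{s,0\}$,
$v(S)=\sum_{g\in S}v_g$, and $\odot$ for the coordinatewise product. A
matrix $B$ has rows $B_i$, column submatrices $B_T$, and entrywise norm
$\norm B_1=\sum_{i,g}|B_{ig}|$.

\subsection{Fairness and discrepancy}
An \emph{allocation} $A=(A_1,\ldots,A_k)$ splits $[m]$ into $k$ labeled,
possibly empty bundles. Given utilities $V\in\R_{\ge0}^{n\times m}$, it is
\emph{consensus EF$c$} if for all $i,j,\ell$ some $R\subseteq A_\ell$
with $|R|\le c$ satisfies $V_i(A_j)\ge V_i(A_\ell\setminus R)$. Its
\emph{discrepancy} on $B\in[0,1]^{n\times m}$ is
\[
 \Disc_k(B,A)=\max_{i,j,\ell}\bigl(B_i(A_j)-B_i(A_\ell)\bigr).
\]

\subsection{Differential privacy}
A mechanism $\mathcal M$ is \emph{entry-level $\varepsilon$-DP} if
$\Prob[\mathcal M(V)\in\mathcal E]\le
e^\varepsilon\,\Prob[\mathcal M(V')\in\mathcal E]$ for all events
$\mathcal E$ and all inputs $V,V'$ that differ, by any amount, in a single
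entry. A mechanism on matrices with entries in $[0,1]$ is
\emph{$\varepsilon$-DP in $\ell_1$} if
\[
 \Prob[\mathcal M(B)\in\mathcal E]\le
 e^{\varepsilon\norm{B-B'}_1}\,\Prob[\mathcal M(B')\in\mathcal E]
 \qquad\text{for all }B,B',\mathcal E.
\]
On that domain, the second property implies the first. As in
\citet{Dup26}, running time is not part of the output.

\paragraph{Composition.}
The joint density of an adaptive sequence of outputs is the product of
their conditional densities. Hence privacy losses add, and the total also
bounds the loss of any fixed function of the sequence.

\paragraph{The exponential mechanism.}
Suppose the output on input $X$ has density proportional to $F_X>0$ with
respect to a fixed measure \citep{MT07}. If
$|\log F_X-\log F_{X'}|\le\alpha$ everywhere, then the two normalizing
constants are within a factor $e^\alpha$. The two output laws are thus
within a factor $e^{2\alpha}$.

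\subsection{Gaussian measure}
A function $f\ge0$ is \emph{log-concave} if
$f(\tau x+(1-\tau)x')\ge f(x)^\tau f(x')^{1-\tau}$ for all $x,x'$ and
$0<\tau<1$. \citet{Pre73} proved that if $f(s,z)$ is log-concave on a
product of Euclidean spaces, then so is $s\mapsto\int f(s,z)\,dz$. The
following consequence is classical; \eqref{eq:sidak} is the
\v{S}id\'ak--Khatri inequality.

\begin{lemma}[Gaussian sections]\label{lem:sections}
Let $G$ be a standard Gaussian vector in $\R^q$, let $h:\R^q\to[0,1]$ be
even and log-concave, and let $b\in\R^q$ be nonzero. Then
$\psi(s)=\E[h(G)\mid b\cdot G=s]$ is even and nonincreasing in $|s|$.
Consequently, for $w>0$,
\begin{equation}\label{eq:sidak}
 \E\bigl[h(G)\one_{\{|b\cdot G|\le w\}}\bigr]
 \ge\E[h(G)]\;\Prob[|b\cdot G|\le w].
\end{equation}
\end{lemma}
\begin{proof}
We have $\psi(s)=\E\,h(sb/\norm b_2^2+G')$, where $G'$ is a standard
Gaussian on $b^\perp$. This is even by symmetry and log-concave by
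Pr\'ekopa's theorem. If $|s|\le s'$, then $s$ is a convex combination of
$\pm s'$, so $\psi(s)\ge\psi(s')$. Conditioning on $|b\cdot G|\le w$
therefore cannot decrease the mean of $\psi(b\cdot G)$, which is
\eqref{eq:sidak}.
\end{proof}

Inequality \eqref{eq:sidak} is trivially true for $b=0$. We also need
\begin{equation}\label{eq:tail}
 \Prob[|G_1|>s]\le e^{-s/2}\qquad(s\ge0).
\end{equation}
For $s\ge1$ this follows from the usual bound $e^{-s^2/2}$. For $s\le1$,
concavity gives $\Prob[|G_1|\le s]\ge s\,\Prob[|G_1|\le1]\ge s/2$.

\section{Private multicolor discrepancy}\label{sec:disc}
We prove the discrepancy theorem with privacy in $\ell_1$, the form
needed in Section~\ref{sec:fair}.

\begin{theorem}[Private multicolor discrepancy]\label{thm:disc}
There is an algorithm that is $\varepsilon$-DP in $\ell_1$, and hence
entry-level $\varepsilon$-DP, whose output on any $B\in[0,1]^{n\times m}$
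satisfies
\[
 \Disc_k(B,A)\le C\left(\sqrt n+\frac{\log m}{\varepsilon}
                         \log\frac{nm}{\beta}\right)
\]
with probability at least $1-\beta$. It takes expected time
$m^{O(n)}\operatorname{poly}(n,k)$ in the model of
Appendix~\ref{sec:time}.
\end{theorem}

We first analyze one random move, then iterate it to round a fractional
vector, and finally split recursively.

\subsection{Sampling a fractional move}
Fix $B\in[0,1]^{n\times q}$ and a public vector $y\in[0,1]^q$. We measure
how far $y$ is from being integral by
\[
 \Phi(y)=\sum_g\sqrt{d_g},\qquad d_g=\min\{y_g,1-y_g\}.
\]
Since $d_g\le1/2$, we have $\sum_gd_g^2\le\sum_gd_g\le\Phi(y)$.

Let $Q$ be the standard Gaussian law conditioned on $[-1,1]^q$. Its
coordinates are independent and symmetric, with a law that does not
depend on $q$. By strict concavity of the square root, there is an
absolute constant $\delta\in(0,1/2)$ with
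$\E_Q\sqrt{1\pm x_g}\le1-2\delta$. Put $a=\delta^2/2$.

Given public $\varphi,\lambda>0$, define $b_i=B_i\odot d$ and
\[
 w=2\sqrt\varphi\,\log\Bigl(1+\frac n{a\varphi}\Bigr),\qquad
 F(x)=\prod_{i=1}^ne^{-\lambda(|b_i\cdot x|-w)_+},\qquad
 Z=\E_QF.
\]
The procedure $\textsc{Move}(B,y,\varphi,\lambda)$ draws $x$ with density
$F/Z$ relative to $Q$ and returns $y'=y+d\odot x$. Note that
$y'\in[0,1]^q$ and $B_i\cdot(y'-y)=b_i\cdot x$.

\begin{lemma}[One private move]\label{lem:move}
The procedure \textnormal{\textsc{Move}} has the following properties.
\begin{enumerate}
\item[(i)] It is $\lambda$-DP in $\ell_1$.
\item[(ii)] $\Prob[|B_i\cdot(y'-y)|>w+t]\le e^{-\lambda t}$ for every row
$i$ and every $t\ge0$.
\item[(iii)] If $\Phi(y)\le\varphi$, then
$\Prob[\Phi(y')>(1-\delta)\varphi]\le e^{-a\varphi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Privacy.}
As $|d_gx_g|\le1/2$, replacing $B$ by $B'$ changes $\log F(x)$ by at most
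$\lambda\norm{B-B'}_1/2$. The bound for the exponential mechanism
gives~(i).

\emph{Row tails.}
We may assume $b_i\ne0$. Let $h$ be the indicator of $[-1,1]^q$ times all
factors of $F$ except the $i$th. This function is even and log-concave.
With $\psi$ as in Lemma~\ref{lem:sections}, the density of $b_i\cdot x$ is
\[
 p(s)\ \propto\ e^{-s^2/(2\norm{b_i}_2^2)}\;\psi(s)\;
                e^{-\lambda(|s|-w)_+}.
\]
All three factors are even, and the first two are nonincreasing in $|s|$.
Thus $p(s+t)\le e^{-\lambda t}p(s)$ for $s\ge w$. Integrating over
$s\ge w$ and using symmetry gives~(ii).

\emph{Progress.}
We have $F=1$ on the intersection of the slabs $|b_i\cdot x|\le w$. Apply
\eqref{eq:sidak} once per slab, taking for $h$ the indicator of the cube
intersected with the earlier slabs. Dividing by the Gaussian measure of
the cube gives
\begin{equation}\label{eq:Z}
 Z\ge\Prob_Q[|b_i\cdot x|\le w\text{ for all }i]
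  \ge\prod_{i=1}^n\Prob[|b_i\cdot G|\le w].
\end{equation}
Suppose $\Phi(y)\le\varphi$. Then
$\norm{b_i}_2^2\le\sum_gd_g^2\le\varphi$, so \eqref{eq:tail} and the
choice of $w$ give
\[
 Z\ge\bigl(1-e^{-w/(2\sqrt\varphi)}\bigr)^n
  =\Bigl(1+\frac{a\varphi}n\Bigr)^{-n}\ge e^{-a\varphi}.
\]

The distance from $y'_g$ to an endpoint of $[0,1]$ nearest $y_g$ is
$d_g(1\pm x_g)$, with a sign determined by $y_g$. Hence
$\Phi(y')\le\sum_g\sqrt{d_g}\sqrt{1\pm x_g}$. Under $Q$, this sum has mean
at most $(1-2\delta)\varphi$, and its terms are independent and lie in
$[0,\sqrt{2d_g}]$. Since $\sum_gd_g\le\varphi$, Hoeffding's inequality
gives
\[
 \Prob_Q[\Phi(y')>(1-\delta)\varphi]
 \le\exp\Bigl(-\frac{2(\delta\varphi)^2}{2\varphi}\Bigr)=e^{-2a\varphi}.
\]
Relative to $Q$, the law of $x$ has density $F/Z\le e^{a\varphi}$. This
proves~(iii).
\end{proof}

\subsection{Rounding fractional vectors}
We run \textsc{Move} along a fixed geometric sequence of values of
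$\varphi$, stopping before progress becomes unreliable.

\begin{algorithm}[H]
\caption{\textsc{Round}: private fractional rounding}
\label{alg:round}
\small
\begin{algorithmic}[1]
\Require $B\in[0,1]^{n\times q}$ with $1\le q\le m$; public
  $y^0\in[0,1]^q$, $0<\varepsilon_0\le1$, and $0<\beta_0<1/2$.
\State $J\gets\lceil\delta^{-1}\log m\rceil$;\quad
  $L\gets a^{-1}\log(2J/\beta_0)$;\quad $\lambda\gets\varepsilon_0/J$
\State $y\gets y^0$;\quad $\varphi\gets m$
\While{$\varphi>L$}
  \State $y\gets\textsc{Move}(B,y,\varphi,\lambda)$;\quad
    $\varphi\gets(1-\delta)\varphi$
\EndWhile
\State \Return the vector $z\in\{0,1\}^q$ nearest to $y$, rounding ties up.
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Private fractional rounding]\label{prop:round}
Algorithm~\ref{alg:round} is $\varepsilon_0$-DP in $\ell_1$. With
probability at least $1-\beta_0$,
\[
 \norm{B(z-y^0)}_\infty\le C\left(\sqrt n+
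 \frac{\log m}{\varepsilon_0}\log\frac{nm}{\beta_0}\right).
\]
\end{proposition}
\begin{proof}
Since $m(1-\delta)^J\le1<L$, there are at most $J$ moves. Privacy follows
from Lemma~\ref{lem:move}(i) by composition. The error in a row is at
most the sum of the widths, the excesses over the widths, and the error
of the last line. We bound these in turn.

\emph{Widths.}
Write $r=n/(a\varphi)$. From $\log(1+r)\le\min\{r,4r^{1/4}\}$ we get
\[
 w=2\sqrt{n/a}\;\frac{\log(1+r)}{\sqrt r}
  \le8\sqrt{n/a}\,\min\{r^{1/2},r^{-1/4}\}.
\]
The values of $r$ form a geometric progression with ratio $1/(1-\delta)$.
Summing separately over $r\le1$ and $r>1$ bounds the total width by
$C\sqrt n$.

\emph{Excesses.}
Fix a row $i$. By Lemma~\ref{lem:move}(ii), the excess
$X=(|B_i\cdot(y'-y)|-w)_+$ of a move satisfies $\E e^{\lambda X/2}\le2$,
conditionally on the earlier moves. The total excess $S_i$ therefore has
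$\E e^{\lambda S_i/2}\le2^J$. By Markov's inequality and a union bound,
with probability at least $1-\beta_0/2$ all rows satisfy
\[
 S_i\le\frac2\lambda\Bigl(J+\log\frac{2n}{\beta_0}\Bigr)
    \le\frac{C\log m}{\varepsilon_0}\log\frac{nm}{\beta_0}.
\]

\emph{The last line.}
The invariant $\Phi(y)\le\varphi$ holds initially. By
Lemma~\ref{lem:move}(iii), a given iteration is the first to break it
with probability at most $e^{-aL}=\beta_0/(2J)$. So with probability at
least $1-\beta_0/2$ the loop ends with $\Phi(y)\le L$. In that case,
passing from $y$ to $z$ changes each row sum by at most
$\sum_gd_g\le L\le C\log(m/\beta_0)$.
\end{proof}

\subsection{From two colors to multicolor discrepancy}
This step is the recursion of \citet{DS03} with the privacy budgets of
\citet{Dup26}.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
A node $(T,t)$ must divide the goods $T$ into $t$ bundles. The root is
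$([m],k)$, and the leaves, which have $t=1$, are the bundles. At a node
with $t\ge2$, run \textsc{Round} on $B_T$ with
\[
 y^0=\frac{\lfloor t/2\rfloor}{t}\one,\qquad
 \varepsilon_0=\frac{\varepsilon}{4\sqrt t},\qquad
 \beta_0=\frac\beta k.
\]
If $W$ is the support of the output, the children are
$(W,\lfloor t/2\rfloor)$ and $(T\setminus W,\lceil t/2\rceil)$. For
$T=\varnothing$, take $W=\varnothing$. Every child $(T',t')$ has
$t/3\le t'\le2t/3$. Summing over the internal nodes of any root-to-leaf
path therefore gives
\begin{equation}\label{eq:path}
 \sum t^{-1/2}\le\frac1{\sqrt2}\sum_{j\ge0}(2/3)^{j/2}<4.
\end{equation}

\emph{Privacy.}
An allocation determines the sets at all nodes, and its probability is
the product of the probabilities of the corresponding splits. Replacing
$B$ by $B'$ changes the logarithm of this product by at most
\[
 \sum_{(T,t)}\frac{\varepsilon}{4\sqrt t}\norm{B_T-B'_T}_1
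 \le\varepsilon\norm{B-B'}_1,
\]
where the sum is over internal nodes. The inequality is \eqref{eq:path},
applied to the path of nodes that contain each column.

\emph{Accuracy.}
There are $k-1$ internal nodes, so with probability at least $1-\beta$
every call meets the bound of Proposition~\ref{prop:round}. Since $k<m$,
that bound is at most $\sqrt t\,D$, where
$D=C(\sqrt n+\varepsilon^{-1}\log m\log(nm/\beta))$. The errors
$B_i(T')-(t'/t)B_i(T)$ of the two children differ only in sign. Hence
both children satisfy
\[
 \left|\frac{B_i(T')}{t'}-\frac{B_i(T)}t\right|
 \le\frac{\sqrt t\,D}{t'}\le\frac{3D}{\sqrt t}.
\]
Adding these inequalities along a path and using \eqref{eq:path} gives
$|B_i(A_j)-B_i([m])/k|\le12D$. Thus $\Disc_k(B,A)\le24D$.
Appendix~\ref{sec:time} bounds the running time.
\end{proof}

\section{Consensus fairness}\label{sec:fair}
We now deduce fairness from one application of Theorem~\ref{thm:disc}, to
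a matrix with two rows per agent.

\begin{theorem}[Private consensus fairness]\label{thm:fair}
There is an entry-level $\varepsilon$-DP mechanism whose output on any
$V\in\R_{\ge0}^{n\times m}$ is consensus EF$c$ with probability at least
$1-\beta$, where $c\le\lceil m/k\rceil$ and
\[
 c=O\!\left(\sqrt n+\frac{\log m}{\varepsilon}\log\frac{nm}{\beta}\right).
\]
It takes expected time $m^{O(n)}\operatorname{poly}(n,k)$ in the model of
Appendix~\ref{sec:time}.
\end{theorem}

\subsection{Two stable rows per agent}
Fix a public integer $E\ge1$ with $q_0:=4kE\le m$, and let
$v\in\R_{\ge0}^m$ be one agent's utilities. Her \emph{head} $H$ consists
of her $q_0$ most valuable goods, with ties resolved by label. Her first
row is the indicator $\one_H$.

For the second row, consider the vectors
$(\min\{1,\theta v_g\})_{g\in[m]}$ with $\theta\ge0$. As $\theta$ grows,
they increase continuously from $0$ to $\one_{\supp v}$, which is reached
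at a finite $\theta$. So for each $N\in\{0,\ldots,m\}$, exactly one of
these vectors has sum $\min\{N,|\supp v|\}$. We call it the \emph{capped
row} $u^N$.

\begin{lemma}[Stability of the rows]\label{lem:stable}
Fix $N$. Changing one coordinate of $v$ changes $\one_H$ by at most $2$
and $u^N$ by at most $3$ in $\ell_1$ norm. It changes the number $u^N(H)$
by at most $3$.
\end{lemma}
\begin{proof}
Let $g$ be the changed good. The other goods keep their relative order,
so at most one good enters the head and at most one leaves it.

Let $u,u'$ be the two capped rows, named so that their multipliers
satisfy $\theta\le\theta'$. Then $u'-u$ is nonnegative outside $g$. The
two supports differ in size by at most one, and hence so do the sums of
$u$ and $u'$. Therefore
\[
 \norm{u'-u}_1=u'([m])-u([m])+2(u_g-u'_g)_+\le3.
\]
Finally, capping preserves order, so $u^N(H)=\max_{|S|=q_0}u^N(S)$. This
maximum is $1$-Lipschitz in the $\ell_1$ norm.
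\end{proof}

We want the head to be almost, but not entirely, at the cap. Define
\[
 \rho(N)=\bigl|u^N(H)-(q_0-E)\bigr|,
\]
and call $N$ \emph{suitable} if $\rho(N)<E$ or if $v$ vanishes outside
$H$.

\begin{lemma}[From row balance to deletions]\label{lem:delete}
Let $N$ be suitable, and let $A$ have discrepancy at most $E$ on the rows
$\one_H$ and $u^N$. Then $|A_\ell\cap H|\le5E$ and
$v(A_j)\ge v(A_\ell\setminus H)$ for all $j,\ell$.
\end{lemma}
\begin{proof}
A bundle has $4E$ head goods on average, so $3E\le|A_\ell\cap H|\le5E$.
This finishes the proof if $v$ vanishes outside $H$. Otherwise
$u=u^N=\min\{1,\theta v\}$ satisfies $q_0-2E<u(H)<q_0$.

By the upper bound, some head good is below the cap, so $u=\theta v$
outside $H$. By the lower bound, $\theta>0$ and
$\sum_{g\in H}(1-u_g)<2E$, so $u(A_\ell\cap H)\ge3E-2E=E$. Hence
\[
 \theta\,v(A_\ell\setminus H)=u(A_\ell)-u(A_\ell\cap H)
 \le u(A_\ell)-E\le u(A_j)\le\theta\,v(A_j).\qedhere
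\]
\end{proof}

\subsection{The allocation algorithm}
Let $E$ be the least integer that is at least
$1+(12/\varepsilon)\log(2n(m+1)/\beta)$ and at least the bound of
Theorem~\ref{thm:disc} for $2n$ rows and parameters $\varepsilon/10$ and
$\beta/2$. Thus $E=O(\sqrt n+\varepsilon^{-1}\log m\log(nm/\beta))$.

If $m\le5kE$, ignore the utilities and deal the goods cyclically into the
$k$ bundles. Otherwise $q_0=4kE<m$, and we take two steps.
\begin{enumerate}
\item Independently for each agent $i$, draw $N_i\in\{0,\ldots,m\}$ with
probability proportional to $e^{-\varepsilon\rho_i(N_i)/12}$.
\item Let $B$ have the $2n$ rows $\one_{H_i}$ and $u_i^{N_i}$. Return the
allocation that Theorem~\ref{thm:disc} gives for $B$ with parameters
$\varepsilon/10$ and $\beta/2$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
We prove the guarantee with $c=\min\{\lceil m/k\rceil,5E\}$. If
$m\le5kE$, then $c=\lceil m/k\rceil$, and any bundle can be deleted
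entirely. Assume $m>5kE$, so that $c=5E$.

\emph{Privacy.}
An entry change affects one agent $i$. By Lemma~\ref{lem:stable}, it
changes each $\rho_i(N)$ by at most $3$, so Step~1 is
$(\varepsilon/2)$-DP. For fixed $N_1,\ldots,N_n$, the same lemma shows
that $B$ changes by at most $5$ in $\ell_1$ norm. Step~2 therefore costs
at most $5\cdot\varepsilon/10=\varepsilon/2$.

\emph{Fairness.}
Consider an agent whose utilities do not vanish outside her head. All her
head goods have positive value, so $u^N(H)$ rises from $0$ to $q_0$ as $N$
goes from $0$ to $m$. Each increment is at most one, because
$u^{N+1}-u^N$ is nonnegative with sum at most one. Thus some $N$ has
$\rho(N)\le1$, and her draw is unsuitable with probability at most
\[
 (m+1)\,e^{-\varepsilon(E-1)/12}\le\frac\beta{2n}.
\]
For any other agent, every draw is suitable. With probability at least
$1-\beta$, then, all draws are suitable and $\Disc_k(B,A)\le E$.
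Lemma~\ref{lem:delete} shows that $A$ is consensus EF$(5E)$.
Appendix~\ref{sec:time} bounds the running time.
\end{proof}

\appendix
\section{Sampling and running time}\label{sec:time}
We work in the real-number model of \citet{Dup26}. In it, a uniform draw,
an arithmetic operation, a comparison, a floor, a square root, a
logarithm, and an exponential each take one step.

\paragraph{Exact sampling.}
To sample a coordinate of $Q$, draw $s$ uniformly from $[-1,1]$ and accept
with probability $e^{-s^2/2}$. To implement \textsc{Move}, draw $x\sim Q$
and accept with probability $F(x)$. A trial takes expected time $O(nm)$,
and the expected number of trials is $1/Z$.

Every call has $1\le\varphi\le m$, so $w\ge2\log(1+1/m)\ge1/m$. Also
$\norm{b_i}_2\le\sqrt m$. Inequality \eqref{eq:Z} holds whatever the value
of $\Phi(y)$, and with \eqref{eq:tail} it gives
\[
 Z\ge\bigl(1-e^{-1/(2m^{3/2})}\bigr)^n\ge(4m^{3/2})^{-n}.
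\]
There are at most $kJ=O(k\log m)$ calls, which proves the time bound in
Theorem~\ref{thm:disc}. Theorem~\ref{thm:fair} uses $2n$ rows and must
also compute the capped rows. This takes polynomial time, since
$\sum_g\min\{1,\theta v_g\}$ is piecewise linear in $\theta$, with
breakpoints $1/v_g$ for $v_g>0$.

\paragraph{Polynomial time.}
We use Theorem~2.1 of \citet{MV22}, specialized to the cube. Given
$\eta\in(0,1)$ and an evaluation oracle for a convex $\Lambda$-Lipschitz
function $f$ on $[-1,1]^q$, it outputs a point whose density is everywhere
within a factor $e^\eta$ of the density proportional to $e^{-f}$. Its
expected number of operations and evaluations is polynomial in $q$,
$\Lambda$, and $\log(1/\eta)$.

\begin{corollary}[Polynomial-time mechanisms]\label{cor:poly}
The discrepancy and fairness guarantees of Theorems~\ref{thm:disc}
and~\ref{thm:fair} are achieved by entry-level $\varepsilon$-DP mechanisms
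with expected running time polynomial in $n$, $m$, and
$\log(1/\varepsilon)$.
\end{corollary}
\begin{proof}
The procedure \textsc{Move} samples from the density proportional to
$e^{-f}$ on the cube, where $f(x)=\norm x_2^2/2-\log F(x)$ is convex and
$O(n\sqrt m)$-Lipschitz. Run either algorithm with parameters
$\varepsilon/2$ and $\beta/2$, and implement each move by the sampler
above with $\eta=\varepsilon/(4kJ)$. On every input, this changes the
probability of each allocation by a factor of at most $e^{\varepsilon/4}$
in either direction. The privacy loss is at most
$\varepsilon/2+2\cdot\varepsilon/4=\varepsilon$, and the failure
probability is at most $e^{1/4}\beta/2<\beta$.
\end{proof}

\section*{Disclosure of AI use}
The proofs and the text of this paper were produced by Claude, an AI
model.

\end{document}
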